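\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\Cx{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\cM{\mathcal{M}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\cV{\mathcal{V}}
\newcommand\oR{\mathbf{R}}
\newcommand\oL{\mathbf{L}}
\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Hod{\mathrm{Hod}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\Perf{\mathrm{Perf}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
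\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove an analogue of Grothendieck's section conjecture in non-abelian Hodge theory. For a family of compact hyperbolic Riemann surfaces, every tensor section of the analytic Hodge moduli functor is evaluation along a unique holomorphic section. It follows that the points of such a curve are the real sections of its twistor functor, and that holomorphic maps to it from any complex manifold are the morphisms of Hodge functors. One ingredient is that holomorphic operators on representations of a surface group are determined by representations with finite image. In higher dimensions, over any field of characteristic $0$, we identify the rational points of a smooth projective variety with finite Albanese map with the sections of its derived algebraic de Rham functor.
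\end{abstract}

\title{The section conjecture for Hodge and twistor moduli functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Local systems on a compact Riemann surface $X$ depend only on its topology. The Hodge filtration on their moduli, given by Deligne and Simpson's degeneration of flat connections to Higgs bundles \cite{Sim3}, depends on the complex structure, and since \cite{Sim1} it has been compared with the Galois action on the \'etale fundamental group. Pridham \cite{Pri2} organises this structure into analytic Hodge and twistor moduli functors, and studies their infinitesimal and symplectic geometry. The comparison with Galois theory raises a global question about these functors. Grothendieck's section conjecture \cite{Gro2} predicts that the rational points of a proper hyperbolic curve over a number field are the splittings of its arithmetic fundamental group. Are the points of $X$ the splittings of its non-abelian Hodge structure?

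Versions of this question have been asked before. To\"en \cite{Toe} proposed non-abelian Abel--Jacobi maps in this spirit. Xu \cite{Xu} formulated a section question for families of curves in terms of integral variations of mixed Hodge structure, proved its injectivity part, and reports that Hain's methods give bijectivity for the universal curve. Wang \cite{Wan} proved a Hodge-theoretic form of the anabelian conjecture for dominant maps to a curve. Sections are more delicate, because they correspond to constant maps. On nilpotent quotients of the fundamental group there are far too many: they form the higher Albanese manifolds of \cite{HZ} (see also \cite{Kim}), whose dimensions are unbounded.

We show that the answer is yes, once a splitting is required to act on holomorphic \emph{families} of objects, as it must if it is to be a morphism of moduli functors. Our main result is Theorem \ref{mainthm}. For a smooth proper family $\cX\to T$ of curves of genus $\ge 2$, it says that every exact tensor transformation from the Hodge functor of $\cX/T$ to the functor of vector bundles is isomorphic to $x^*$ for a unique holomorphic section $x\co T\to\cX$, and that the isomorphism is unique. For a single curve, the real sections of the twistor functor are also just the points (Theorem \ref{twistorthm}). Morphisms from the Hodge functor of the curve to that of any complex manifold $Y$ are the holomorphic maps from $Y$, dominant or not (Theorem \ref{homthm}).

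These last two results depend on Theorem \ref{densitythm}: a natural holomorphic operator on the representations of a surface group vanishes if it vanishes on those with finite image. In higher dimensions, we show that the rational points of a smooth projective variety with finite Albanese map are the sections of its derived algebraic de Rham functor (Theorem \ref{derivedthm}). There the derived structure cannot be dropped (Example \ref{ampleex}).

The main theorem has an infinitesimal precursor in Narasimhan and Ramanan's calculation \cite{NR} that the bundle obtained by evaluating a universal bundle at a point of the curve has a one-dimensional space of deformations. Torelli theorems such as \cite{BGHL} recover a curve from a twistor space, but do not classify sections. Tannaka duality \cite{Bha} recovers a variety from \emph{all} its perfect complexes, whereas we use only the semistable objects of degree $0$, which are those corresponding to representations of the fundamental group.

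We should be clear about what is not proved. Our formulation differs from Xu's, and we do not settle his question as posed, nor do we claim anything about Galois sections. In dimensions above $1$ our result is algebraic, and the analytic statement is left open. Only commutative coefficients are used.

\medskip
The sections of the paper are arranged as follows.

Section \ref{defsn} defines Hodge functors and their sections. In Section \ref{sssn} we treat bundles with zero Higgs field. Exactness of a section produces a map out of a Picard complex, and Mukai's transform turns this into a point of the curve. Section \ref{lambdasn} passes to all $\lambda$-connections, first by contracting with the $\Cx^*$-action and then by extending across a locus of codimension $2$. Section \ref{bettisn} concerns the Betti fibre and the consequences for twistor functors and morphisms, and Section \ref{derivedsn} deals with higher dimensions.

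\subsection*{Notation}

Complex spaces need not be reduced, and $\Vect(S)$ denotes the category of vector bundles on $S$. Tensor functors are strong symmetric monoidal. We use without comment that a tensor transformation between tensor functors on a rigid category is invertible \cite[Proposition 1.13]{DM}.

Until Section \ref{derivedsn}, $T$ is a connected complex manifold and $\cX\to T$ is a smooth proper family of connected curves of genus $g\ge2$. When $T$ is a point we write $X$ for $\cX$, and $K_X$ for its canonical bundle. For a complex space $S$ over $T$, we write $q\co\cX_S\to S$ for the base change. Dimensions of stacks are stack dimensions, so the stack of line bundles of degree $0$ on $X$ has dimension $g-1$.

\tableofcontents

\section{Hodge functors and their sections}\label{defsn}

\begin{definition}
A \emph{base} is a pair $(S,\lambda)$, with $S$ a complex space over $T$ and $\lambda\in\cO(S)$. A morphism $(S',\lambda')\to(S,\lambda)$ is a pair $(u,\mu)$, with $u\co S'\to S$ a morphism over $T$ and $\mu\in\cO(S')^{\times}$, such that $\lambda'=\mu\cdot u^*\lambda$.
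\end{definition}

Thus a base is a space over $T\times[\Cx/\Cx^*]$ with a trivialisation of the tautological line bundle.

\begin{definition}
Define $\Hod_{\cX}(S,\lambda)$ to be the category of vector bundles $E$ on $\cX_S$ equipped with a $\lambda$-connection, i.e.\ an $\cO_S$-linear map
\[
\nabla\co E\to E\ten\Omega^1_{\cX_S/S},\qquad \nabla(fe)=f\nabla e+\lambda e\ten df,
\]
such that each fibre $(E_s,\nabla_s)$ is semistable of degree $0$. This means that $\deg E_s=0$ and that $E_s$ has no $\nabla_s$-invariant subbundle of positive degree. Pullback along $(u,\mu)$ sends $(E,\nabla)$ to $(u^*E,\mu\, u^*\nabla)$.
\end{definition}

These are rigid exact tensor categories \cite{Sim1}. Semistability is automatic where $\lambda\neq0$. For a single curve, the Riemann--Hilbert correspondence \cite{Del} identifies $\Hod_X(S,1)$ with the category of vector bundles on $S$ carrying an action of $\pi_1(X)$, and we refer to this as the \emph{Betti part}.

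\begin{remark}
This is Simpson's Hodge stack \cite{Sim3}, retaining tensor products and non-invertible morphisms. It is obtained from the analytic Hodge functor of \cite[\S5]{Pri2} by restricting to commutative Stein algebras and to semistable vector bundles of degree $0$. The Hodge functor of a point is $(S,\lambda)\mapsto\Vect(S)$.
\end{remark}

\begin{definition}\label{sectiondef}
A \emph{section} $\omega$ of $\Hod_{\cX}$ consists of exact $\cO(S)$-linear tensor functors
\[
\omega\co\Hod_{\cX}(S,\lambda)\to\Vect(S)
\]
for all bases, together with tensor isomorphisms $\omega\circ(u,\mu)^*\cong u^*\circ\omega$ compatible with composition. An isomorphism of sections is a collection of tensor isomorphisms respecting these data.
\end{definition}

By linearity and gluing, $\omega(q^*V)\cong V$ canonically for every $V\in\Vect(S)$.

\begin{example}
Every holomorphic section $x\co T\to\cX$ gives a section $x^*$, which forgets the connection and restricts the bundle to $x$. On a single curve, the Betti parts of the sections $x^*$ are all isomorphic, by parallel transport.
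\end{example}

\section{Semistable vector bundles}\label{sssn}

Let $\cN(S)\subset\Hod_{\cX}(S,0)$ be the full subcategory of objects with $\nabla=0$. It consists of families of semistable vector bundles of degree $0$, and is closed under extensions of vector bundles. In this section we determine the restriction of a section to $\cN$.

The point and the isomorphism we construct will be unique, so we may work locally on $T$. We therefore assume that there is a section $x_0\co T\to\cX$.

\subsection{Restriction maps}

\begin{definition}\label{lineardef}
Take sections $\omega,\omega'$, a space $S_0$ over $T$ and $W,W'\in\Vect(S_0)$. A \emph{linear transformation} $\eta\co\omega\ten W\to\omega'\ten W'$ consists of $\cO_S$-linear maps
\[
\eta_E\co\omega(E)\ten W\to\omega'(E)\ten W',
\]
for all $S\to S_0$ and $E\in\cN(S)$, which are natural in $E$ and commute with base change. No compatibility with tensor products is required.
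\end{definition}

Naturality on local frames shows that $\eta_{q^*V}=\id_V\ten\eta_{\cO}$.

\begin{lemma}\label{philemma}
For every section $\omega$ and every $F\in\cN(S)$, there is a morphism
\[
\phi^{\omega}_F\co\oR q_*F\to\omega(F)
\]
in the derived category of $\cO_S$-modules, natural in $F$ and compatible with base change, with the following properties.
\begin{enumerate}
\item For $F=\cO$, it is the identity on $q_*\cO=\cO_S$.
\item For $\omega=x^*$, it is the map $\phi^x_F$ given by restriction to $x$.
\item Every linear transformation $\eta\co\omega\ten W\to\omega'\ten W'$ satisfies
\[
\eta_F\circ(\phi^{\omega}_F\ten\id_W)=\phi^{\omega'}_F\ten\eta_{\cO}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=(2g-1)x_0$. By semistability, $F(D)$ has no higher cohomology on fibres. Thus $K^0:=q_*F(D)$ and $K^1:=q_*(F(D)|_D)$ are vector bundles whose formation commutes with base change, and $\oR q_*F$ is represented by $d\co K^0\to K^1$.

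Pulling back $0\to F\to F(D)\to F(D)|_D\to0$ along $q^*K^1\to F(D)|_D$ gives an extension
\[
0\to F\to\tilde F\to q^*K^1\to0,
\]
so $\tilde F\in\cN(S)$. The evaluation map $q^*K^0\to F(D)$ and the map $q^*d$ define a morphism $q^*K^0\to\tilde F$. We thus have maps of complexes in $\cN(S)$
\[
[q^*K^0\to q^*K^1]\longrightarrow[\tilde F\to q^*K^1]\xleftarrow{\ \sim\ }F.
\]
Composing with the quasi-isomorphism from the middle term to $[F(D)\to F(D)|_D]$ shows that these represent the counit $q^*\oR q_*F\to F$.

Now apply $\omega$. By exactness the second map remains a quasi-isomorphism, and we define $\phi^{\omega}_F$ to be the resulting morphism. Property (1) holds because $\omega(\cO)=\cO_S$, and (2) because restriction is obtained by applying $x^*$ to the counit. Property (3) is naturality of $\eta$ applied to the displayed diagram.
\end{proof}

\subsection{Finding the point}

Let $J\to T$ be the relative Jacobian and $A\to T$ its dual. Write $\cP\in\cN(J)$ for the Poincar\'e bundle, normalised along $x_0$ and along the zero section of $J$. It is pulled back from the Poincar\'e bundle on $A\times_TJ$ along the Abel--Jacobi map $\alpha\co\cX\to A$, which is a closed embedding. For a section $a$ of $A$, write $\cP_a$ for the corresponding line bundle on $J$, so that $x^*\cP=\cP_{\alpha(x)}$. Isomorphisms between line bundles on $J$ are always normalised along the zero section.

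\begin{lemma}\label{pointlemma}
For every section $\omega$, there is a unique holomorphic section $x\co T\to\cX$ with $\omega(\cP)\cong x^*\cP$. Under this isomorphism, $\phi^{\omega}_{\cP}=\phi^x_{\cP}$ over each point of $T$.
\end{lemma}
\begin{proof}
The object $\omega(\cP)$ is invertible, so is a line bundle on $J$. For the group law $m$ of $J$, we have $m^*\cP\cong\pr_1^*\cP\ten\pr_2^*\cP$, so the same holds for $\omega(\cP)$. It therefore lies in $\Pic^0$ on each fibre, and $\omega(\cP)\cong\cP_a$ for a unique holomorphic section $a$ of $A$.

Since $T$ is reduced, we may check that $a$ factors through $\cX$ when $T$ is a point. Mukai's equivalence \cite{Muk} between the derived categories of $A$ and $J$ sends $\alpha_*\cO_X$ to $\oR q_*\cP$ and the skyscraper sheaf $\cO_a$ to $\cP_a$. Hence
\[
\Hom(\oR q_*\cP,\cP_a)\cong\Hom_A(\alpha_*\cO_X,\cO_a).
\]
The element $\phi^{\omega}_{\cP}$ of this group is non-zero, since its derived restriction to $0\in J$ is $\phi^{\omega}_{\cO}$, which is the identity on $\mathrm{H}^0$. Thus $a=\alpha(x)$ for some $x\in X$, and the group is one-dimensional. Since $\phi^x_{\cP}$ also restricts to the identity on $\mathrm{H}^0$, the two maps are equal.
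\end{proof}

\subsection{Rigidity}

Fix $\omega$ and $x$ as above, and set $a=\alpha(x)$. For $E\in\cN(S)$, we have an object $E\boxtimes\cP$ of $\cN(S\times_TJ)$, with $\omega(E\boxtimes\cP)=\omega(E)\boxtimes\cP_a$. Write $p$ for the projection from $S\times_TJ$ to $S$. Given a morphism
\[
\psi\co\oR q_*(E\boxtimes\cP)\to V\boxtimes\cP_a,
\]
we write $\langle\psi\rangle$ for the map of sheaves on $S$ obtained by twisting by $\cP_a^{-1}$ and applying $R^gp_*$. Its target is $V\ten\ell$, where $\ell$ is the line bundle $R^gp_*\cO$.

\begin{lemma}\label{toplemma}
The map $\langle\phi^x_{E\boxtimes\cP}\rangle$ is an isomorphism onto $x^*E\ten\ell$.
\end{lemma}
\begin{proof}
Let $\cK$ be the derived direct image of $\cP\ten\cP_a^{-1}$ on $\cX_S$. The direct image on $A$ of the Poincar\'e bundle is a line bundle on the zero section, placed in degree $g$ (\cite[\S13]{Mum}, \cite{Muk}). By translation and base change, $\cK$ is therefore concentrated in degrees $\le g$ and supported on $\alpha^{-1}(a)$. Since $\alpha$ is a closed embedding, its top cohomology sheaf is $x_*\ell$.

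Interchanging the two direct images, the map in question is induced in degree $g$ by restriction $\oR q_*(E\ten\cK)\to\oL x^*(E\ten\cK)$. Sheaves supported on $x$ have no higher direct images, so this is the isomorphism $q_*(E\ten x_*\ell)\to x^*E\ten\ell$.
\end{proof}

\begin{proposition}\label{Nprop}
There is a tensor isomorphism $\iota\co x^*\to\omega$ on $\cN$, compatible with base change, such that every linear transformation $\eta\co x^*\ten W\to\omega\ten W'$ equals $\iota\ten\eta_{\cO}$. In particular, the restriction of $\omega$ to $\cN$ has no non-trivial tensor automorphisms, even after base change to a space $S_0$ over $T$.
\end{proposition}
\begin{proof}
Using Lemma \ref{toplemma}, define $\iota_E\co x^*E\to\omega(E)$ by the formula
\[
\langle\phi^{\omega}_{E\boxtimes\cP}\rangle=(\iota_E\ten\id_{\ell})\circ\langle\phi^x_{E\boxtimes\cP}\rangle.
\]
The complexes to which we apply $R^gp_*$ have perfect direct images concentrated in degrees $\le g$, so this construction commutes with base change. Thus $\iota$ is a linear transformation. The function $\iota_{\cO}$ on $T$ takes the value $1$ at every point by Lemma \ref{pointlemma}, so $\iota_{\cO}=1$.

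Now take any $\eta$ as in the statement. Since $p_*\cO=\cO_S$, the map $\eta_{E\boxtimes\cP}$ is pulled back from $S$, and restricting to the zero section of $J$ shows that it is $\eta_E\boxtimes\id$. Lemma \ref{philemma}(3) gives
\[
(\eta_E\boxtimes\id)\circ(\phi^x_{E\boxtimes\cP}\ten\id_W)=\phi^{\omega}_{E\boxtimes\cP}\ten\eta_{\cO},
\]
and applying $\langle-\rangle$ gives $\eta_E=\iota_E\ten\eta_{\cO}$.

For a fixed $E'\in\cN(S_0)$, the maps $\eta_E:=\iota_{E\ten E'}$ form a linear transformation $x^*\ten x^*E'\to\omega\ten\omega(E')$, with $\eta_{\cO}=\iota_{E'}$. Hence $\iota_{E\ten E'}=\iota_E\ten\iota_{E'}$, so $\iota$ is a tensor transformation and thus invertible. Finally, if $\gamma$ is a tensor automorphism of $\omega$, then $\gamma\circ\iota=\iota\ten\gamma_{\cO}=\iota$.
\end{proof}

\section{Extension to all \texorpdfstring{$\lambda$}{lambda}-connections}\label{lambdasn}

\subsection{Contraction}

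Let $\cU(S,\lambda)\subset\Hod_{\cX}(S,\lambda)$ be the full tensor subcategory of pairs $(E,\nabla)$ for which $E\in\cN(S)$.

\begin{lemma}\label{conelemma}
The isomorphism $\iota$ of Proposition \ref{Nprop} extends uniquely to a tensor isomorphism $x^*\to\omega$ on $\cU$ compatible with all morphisms of bases.
\end{lemma}
\begin{proof}
Take $(E,\nabla)\in\cU(S,\lambda)$, and let $t$ be the co-ordinate on $\Cx$. Since $E$ is semistable, $(E,t\nabla)$ is an object over the base $(S\times\Cx,t\lambda)$. It is preserved by the automorphisms $(t\mapsto\mu t,\mu^{-1})$ of that base. Thus $\omega(E,t\nabla)$ is a holomorphic $\Cx^*$-equivariant bundle on $S\times\Cx$, and so is
\[
V:=\mathcal{H}om(x^*E,\omega(E,t\nabla)).
\]
Over $t=0$, the action comes from a tensor automorphism of $\omega|_{\cN}$ over $T\times\Cx^*$, so is trivial by Proposition \ref{Nprop}.

We claim that every section of $V|_{t=0}$ extends uniquely to an invariant section of $V$. This is local on $S$, so we may assume that $S$ is Stein. For existence, extend the section by Cartan's Theorem B and average over the unit circle. For uniqueness, note that $\Cx^*$ acts on $t^kV/t^{k+1}V$ with non-zero weight for each $k\ge1$. An invariant section vanishing on $t=0$ therefore vanishes to infinite order there. It is then zero near $t=0$, and hence everywhere by invariance.

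Apply this to $\iota_E$, and likewise to its inverse, and let $\iota_{(E,\nabla)}$ be the value of the extension at $t=1$. Uniqueness of invariant extensions shows that this is natural, and compatible with tensor products and base change. For $\mu\in\cO(S)^{\times}$, the map $\iota_{(E,\mu\nabla)}$ is the value of the same extension at $t=\mu$, so invariance gives compatibility with scaling. Conversely, any isomorphism as in the statement defines an invariant section of $V$, so is determined by $\iota_E$.
\end{proof}

\subsection{The unstable locus}

Write $\cM_r\to T\times\Cx$ for the analytic stack of semistable $\lambda$-connections of rank $r$ and degree $0$. Locally on $T$, the family $\cX$ is pulled back from an algebraic family, and $\cM_r$ has charts given by Simpson's spaces of framed objects \cite{Sim2,Sim3}. Let $\cZ_r\subset\cM_r$ be the closed analytic locus where the underlying vector bundle is unstable. Note that $\cZ_1$ is empty.

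\begin{lemma}\label{codimlemma}
The morphism $\cM_r\to T\times\Cx$ is flat, and its fibres are local complete intersections of pure dimension $d_r:=2r^2(g-1)+1$. In each fibre, $\cZ_r$ has codimension at least $1$, and at least $2$ if $r\ge3$.
\end{lemma}
\begin{proof}
We first bound dimensions for a single curve $X$ and $\lambda=0$, following the method of \cite{BNR}. The Hitchin base $B_r=\bigoplus_{i=1}^r\mathrm{H}^0(X,K_X^i)$ has dimension $r^2(g-1)+1$. The fibres of the Hitchin map have dimension at most $r^2(g-1)$. For the nilpotent cone this is Laumon's theorem \cite{Lau1}, and it follows for the other fibres by scaling and semicontinuity. So the stack of Higgs bundles has dimension at most $d_r$.

To bound $\cZ_r$, we divide $B_r$ into three parts, according to the spectral curve $\pi\co Y\to X$.

The locus where $Y$ is not integral is the union of the images of the multiplication maps $B_{r_1}\times B_{r_2}\to B_r$, for $r_1+r_2=r$. These have codimension at least $2r_1r_2(g-1)-1$, which is at least $1$ in general and at least $3$ when $r\ge3$.

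When $Y$ is integral, the fibre consists of the bundles $\pi_*L$ of degree $0$, for $L$ torsion-free of rank $1$ on $Y$ \cite{BNR}. It is irreducible because $Y$ has planar singularities \cite{AIK}. If $\pi_*L$ has a subbundle of positive degree, then Riemann--Roch gives
\[
\mathrm{H}^0(Y,L\ten\pi^*N)\neq0\quad\text{for all }N\in\Pic^{g-1}(X).
\]
Since $\chi(L\ten\pi^*N)=0$, this fails for a general line bundle $L$, so $\cZ_r$ has positive codimension in the fibre. The general spectral curve is smooth, so the part of $\cZ_r$ over singular integral curves has dimension at most $d_r-2$.

When $Y$ is smooth, the displayed condition places $L$ in a non-constant family of translates of the theta divisor of $Y$. That divisor is irreducible and has trivial stabiliser, so $\cZ_r$ has codimension at least $2$ in the fibre. This proves the required bounds for $\lambda=0$.

Every flat bundle on $X$ has a Griffiths transverse filtration whose associated graded Higgs bundle is semistable \cite[Theorem 2.5]{Sim4}. By the Rees construction, the closure of each $\Cx^*$-orbit with $\lambda\ne0$ thus meets the fibre $\lambda=0$. Since $\cM_r$ and $\cZ_r$ are $\Cx^*$-invariant and $\cZ_r$ is closed, semicontinuity extends both bounds to all $\lambda$.

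Finally, let $h^0,h^1,h^2$ be the dimensions of the hypercohomology groups of the complex $\mathcal{E}nd\,E\to\mathcal{E}nd\,E\ten K_X$ at a point of $\cM_r$, so that $h^1-h^0-h^2=2r^2(g-1)$. Obstructions have trace zero, because $\cM_1$ is smooth over $T\times\Cx$. A miniversal deformation is therefore cut out by $h^2-1$ equations in a smooth space of relative dimension $h^1$ over $T\times\Cx$. Every component of every fibre of $\cM_r$ thus has dimension at least $h^1-(h^2-1)-h^0=d_r$. By the upper bound, the equations form a regular sequence on fibres, which gives flatness and the complete intersection property.
\end{proof}

\subsection{The section theorem}

\begin{theorem}\label{mainthm}
Let $\cX\to T$ be a smooth proper family of connected curves of genus $g\ge2$ over a complex manifold. Every section of $\Hod_{\cX}$ is isomorphic to $x^*$ for a unique holomorphic section $x\co T\to\cX$, and the isomorphism is unique.
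\end{theorem}
\begin{proof}
Lemma \ref{pointlemma}, Proposition \ref{Nprop} and Lemma \ref{conelemma} give a unique $x$ and a unique isomorphism $\iota\co x^*\to\omega$ on $\cU$. It remains to extend $\iota$.

Evaluated on universal families, $x^*$ and $\omega$ define vector bundles on $\cM_r$, and $\iota$ is an isomorphism between them on $\cM_r\setminus\cZ_r$. By Lemma \ref{codimlemma}, the charts of $\cM_r$ and of $\cM_r\times_{T\times\Cx}\cM_{r'}$ are Cohen--Macaulay, and the loci of objects in $\cU$ are dense. Maps of vector bundles on these stacks are therefore determined by their restrictions to those loci.

For $r\ge3$, the locus $\cZ_r$ has codimension at least $2$. Sections of vector bundles on a Cohen--Macaulay space extend uniquely across such a locus \cite[Theorem 1.14]{ST}. Hence $\iota$ and $\iota^{-1}$ extend on each chart, and by uniqueness the extensions descend to $\cM_r$. For $r=2$, pull back this extension along the map $\cM_2\to\cM_3$ given by $E\mapsto E\oplus\cO$. The result is block diagonal away from $\cZ_2$, hence everywhere, and its first block extends $\iota$.

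We now have isomorphisms $\iota_E$ for all objects, compatible with isomorphisms and base change. Compatibility with direct sums and tensor products consists of identities on the stacks $\cM_r\times_{T\times\Cx}\cM_{r'}$, and compatibility with scaling is an identity on $\cM_r\times\Cx^*$. These hold on dense open substacks, so hold everywhere. Naturality with respect to an arbitrary morphism $f\co E\to E'$ follows from naturality with respect to the automorphism $\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ of $E\oplus E'$. Density also gives uniqueness of the extension.
\end{proof}

This yields a criterion for a topological section of a family, such as a Kodaira fibration, to be geometric. A continuous section $s\co T\to\cX$ defines a tensor functor $s^{-1}$ on the Betti part, by restricting the sheaf of relative horizontal sections.

\begin{corollary}
If $s^{-1}$ is isomorphic to the Betti part of a section of $\Hod_{\cX}$, then there is a holomorphic section $x$ such that $s$ and $x$ define conjugate splittings of the map of profinite completions $\hat\pi_1(\cX)\to\hat\pi_1(T)$.
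\end{corollary}
\begin{proof}
Theorem \ref{mainthm} gives $x$, and tensor isomorphisms $s^{-1}V\ten\cO_T\cong x^{-1}V\ten\cO_T$ for local systems $V$ on $\cX$. On those with monodromy in a fixed finite quotient of $\pi_1(\cX)$, such an isomorphism is locally a holomorphic map to a finite set, so is locally constant. Thus $s^{-1}$ and $x^{-1}$ are isomorphic tensor functors on local systems with finite monodromy, as required.
\end{proof}

\section{The Betti and twistor functors}\label{bettisn}

We now fix a single curve $X$ with a base point, and write $\Gamma=\pi_1(X)$.

\subsection{Holomorphic operators}

\begin{definition}
A \emph{family} over a complex space $S$ is a vector bundle on $S$ with an $\cO_S$-linear action of $\Gamma$. A \emph{holomorphic operator} $\eta$ assigns to every family $V$ an $\cO_S$-linear endomorphism $\eta_V$, commuting with all $\Gamma$-equivariant $\cO_S$-linear maps and with base change.
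\end{definition}

\begin{theorem}\label{densitythm}
A holomorphic operator which vanishes on all representations with finite image is zero.
\end{theorem}
\begin{proof}
Let $V$ be a family over a local Artinian algebra $R$. Naturality for the surjection $V\ten_{\Cx}R\to V$ shows that $\eta_V$ is the operator attached to $V$ regarded as a finite-dimensional representation. It therefore suffices to prove that $\eta$ vanishes on finite-dimensional representations.

It even suffices to treat unipotent ones. For then $\eta$ vanishes on every infinitesimal neighbourhood of the trivial representation in $\Hom(\Gamma,\mathrm{GL}_n)$. That variety is irreducible \cite{RBC}, so $\eta$ vanishes at all of its points.

Let $\cV_k$ be the class of representations with a $k$-step filtration whose graded pieces have finite image. We prove by induction that $\eta$ vanishes on $\cV_k$, the case $k=1$ being the hypothesis. Take $V\in\cV_{k+1}$ with filtration $0=V_0\subset V_1\subset\dots\subset V_{k+1}=V$, and set $U=V/V_2$, so that $\eta_U=0$. Choose a normal subgroup $H$ of finite index acting trivially on the graded pieces.

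The space $\Xi=\Hom(H,\Cx^*)$ is a connected torus of dimension at least $4$. Its torsion points are dense in the maximal compact subgroup, which is totally real of maximal dimension. A holomorphic section of a vector bundle on $\Xi\setminus\{1\}$ therefore vanishes if it vanishes at all torsion points. Let $M$ be the family over $\Xi$ induced from the universal character of $H$. Its fibre $M_{\chi}$ has finite image when $\chi$ is torsion, so $\eta_M=0$.

The group $H$ acts on $V_2$ unipotently and through its abelianisation. This makes $V_2$ an $\cO_{\Xi}$-module $N$ of finite length, with $V_2\subset\mathrm{Ind}_H^{\Gamma}V_2=M\ten N$. Pushing out, we embed $V$ in an extension
\begin{equation}\label{ext}
0\to M\ten N\to V'\to U\to0.
\end{equation}
We will show that $\eta$ vanishes on all extensions of this form, for all $\cO_{\Xi}$-modules $N$ of finite length.

Set $P=U^{\vee}\ten M$. The standard presentation of $\Gamma$ gives a map $d\co P^{2g}\to P$ for which the module of cocycles $Z^1(\Gamma,P\ten N)$ is the kernel of $d\ten N$. Hence
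\[
Z^1(\Gamma,P\ten N)=\Hom(Q,N),\qquad Q:=\mathrm{coker}(d^{\vee}).
\]
The cokernel of $d$ at $\chi$ is $\mathrm{H}^2(\Gamma,P_{\chi})$, which is dual to $\Hom_{\Gamma}(M_{\chi},U)$. This is zero for $\chi\ne1$, since $H$ acts unipotently on $U$. Thus $d^{\vee}$ is injective and $Q$ is locally free away from $1$. Moreover $Q$ has projective dimension at most $1$, so has positive depth at $1$, and no non-zero section of $P\ten Q$ is supported there.

The universal cocycle defines a family $W$, an extension of $U$ by $M$, over the square-zero thickening of $\Xi$ with structure sheaf $\cO_{\Xi}\oplus Q$. Since $\eta_U$ and $\eta_M$ vanish, $\eta_W$ factors through a map from $U$ to $M$. It vanishes modulo $Q$, where the extension splits, so it is given by a section $e$ of $P\ten Q$.

Suppose that \eqref{ext} is given by a map $Q\to N$, and let $R$ be an Artinian quotient of $\cO_{\Xi}$ over which $N$ is a module. Then $V'$ is the subrepresentation $(M\ten N)\oplus(U\ten1)$ of the pullback of $W$ to $R\oplus N$. So $\eta_{V'}$ is given by the image of $e$ in $P\ten N$.

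Now take $N$ to be the residue field at a torsion point $\chi$. Then $V'\in\cV_k$, so $\eta_{V'}=0$ by induction. As this holds for all maps $Q\to N$, the section $e$ vanishes at $\chi$. Therefore $e$ vanishes on $\Xi\setminus\{1\}$, and hence $e=0$, which completes the induction.
\end{proof}

\begin{corollary}\label{profinitecor}
The group of holomorphic operators which are tensor automorphisms embeds in the profinite completion $\hat\Gamma$. The only holomorphic operator satisfying $\eta_{V\ten V'}=\eta_V\ten\id+\id\ten\eta_{V'}$ for all $V,V'$ is $0$.
\end{corollary}
\begin{proof}
By Tannaka duality for finite groups, a tensor automorphism $\gamma$ acts on representations with finite image as an element of $\hat\Gamma$, while a derivation $\eta$ acts on them as $0$. Apply Theorem \ref{densitythm} to $\gamma-\id$ when that element is trivial, and to $\eta$.
\end{proof}

\begin{remark}
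This group is an analytic counterpart of the closures introduced by Grothendieck in \cite{Gro1}. With non-commutative Banach algebras as coefficients, the discrete group itself can be recovered \cite{Pri1}. We do not know whether families of finite rank suffice for that, but the embedding in $\hat\Gamma$ is all we need.
\end{remark}

\subsection{Twistor sections}

The base $[\mathbb{P}^1_{\mathbb{R}}/\mathrm{SO}_2]$ of the twistor functor is obtained from $[\Cx/\Cx^*]$ by replacing the open point with a real point. The analytic twistor functor is obtained in the same way from the Hodge functor, using complex conjugation of local systems \cite[\S5]{Pri2}. Conjugation sends a family $V$ over $S$ to a family $\bar V$ over the conjugate space $\bar S$. Sections of the twistor functor are thus described as follows.

\begin{definition}
A \emph{twistor section} is a section $\omega$ of $\Hod_X$ together with a real structure on its Betti part. The latter consists of tensor isomorphisms $\sigma_V\co\overline{\omega(V)}\to\omega(\bar V)$ for all families $V$, natural in $V$ and compatible with base change, such that $\sigma_{\bar V}\circ\overline{\sigma_V}=\id$.
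\end{definition}

Each point $x$ gives a twistor section, in which $\sigma$ is the identification $\overline{V_x}=\bar V_x$.

\begin{theorem}\label{twistorthm}
Every twistor section of $X$ is uniquely isomorphic to the one given by a unique point of $X$.
\end{theorem}
\begin{proof}
By Theorem \ref{mainthm} we may assume that $\omega=x^*$, and we take $x$ as base point. A real structure then has the form $\sigma_V=\gamma_{\bar V}$, for a holomorphic tensor automorphism $\gamma$ satisfying $\gamma_V\circ\overline{\gamma_{\bar V}}=\id$.

Let $\hat\gamma\in\hat\Gamma$ be the image of $\gamma$. If $V$ has finite image, then both $\gamma_V$ and $\overline{\gamma_{\bar V}}$ are given by the action of $\hat\gamma$ on $V$. Hence $\hat\gamma^2=1$. The profinite group $\hat\Gamma$ has cohomological dimension $2$, so is torsion-free, and $\hat\gamma=1$. Corollary \ref{profinitecor} now gives $\gamma=\id$.
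\end{proof}

No purity or polarisation condition was imposed on twistor sections. Both follow from the theorem, which shows that every twistor section takes polarised variations of Hodge structure to polarised Hodge structures.

\subsection{Morphisms}

For any complex manifold $Y$, let $\Hod_Y'(S,\lambda)$ be the category of all vector bundles on $Y\times S$ with a flat $\lambda$-connection relative to $S$. We define morphisms $\Hod_X\to\Hod'_Y$, and isomorphisms between them, as in Definition \ref{sectiondef}.

\begin{theorem}\label{homthm}
Every morphism $\Phi\co\Hod_X\to\Hod'_Y$ is uniquely isomorphic to $f^*$ for a unique holomorphic map $f\co Y\to X$.
\end{theorem}
\begin{proof}
For $s\co S\to Y$, set $\omega(E):=(s,\id_S)^*\Phi(E)$, forgetting the connection. This is a section of the Hodge functor of the constant family $X\times Y\to Y$. Theorem \ref{mainthm} gives a unique map $f$, and a unique compatible system of isomorphisms $f^*E\cong\Phi(E)$ of vector bundles on $Y\times S$. We have to show that these preserve the $\lambda$-connections.

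The difference of the two connections is a map $\delta_E\co f^*E\to f^*E\ten\Omega^1_Y$ of vector bundles. It is natural in $E$ and in the base, and is a derivation with respect to tensor products. When $\lambda=1$, contracting it with a tangent vector at $y\in Y$ gives a holomorphic operator for $\pi_1(X,f(y))$, which vanishes by Corollary \ref{profinitecor}. By scaling, $\delta_E=0$ whenever $\lambda$ is invertible. On the charts of $\cM_r$, the function $\lambda$ is not a zero divisor by Lemma \ref{codimlemma}, so $\delta$ vanishes on the universal families, and hence always.
\end{proof}

\section{Derived de Rham functors in higher dimensions}\label{derivedsn}

In this section, $k$ is a field of characteristic $0$, and $X$ is a smooth projective geometrically connected $k$-variety of dimension $n$. In the algebraic setting, the de Rham functor determines points without help from the Hodge filtration.

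\begin{definition}
For a $k$-scheme $S$ of finite type, let $\DR_X(S)$ be the triangulated tensor category of perfect complexes on $X\times S$ with a flat hyperconnection relative to $S$. This is the homotopy category of the algebraic de Rham functor of \cite[\S5]{Pri2}, extended to schemes by descent.

A \emph{derived section} consists of exact tensor functors $\omega\co\DR_X(S)\to\Perf(S)$ compatible with base change, together with compatible tensor isomorphisms $\omega\circ q^*\cong\id$. Isomorphisms of derived sections are required to respect these data.
\end{definition}

We now write $\oR q_*$ for relative de Rham cohomology, which is right adjoint to $q^*$. The Hodge filtration and Serre duality show that it takes values in $\Perf(S)$, commutes with base change, and satisfies $(\oR q_*F)^{\vee}\simeq\oR q_*(F^{\vee})[2n]$. Applying a derived section to the counit gives maps $\phi^{\omega}_F\co\oR q_*F\to\omega(F)$.

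We define linear transformations as in Definition \ref{lineardef}, with $W,W'$ perfect, adding the condition that $\eta_{E\ten q^*V}=\eta_E\ten\id_V$. The three properties of Lemma \ref{philemma} then hold by construction.

Suppose for now that $X$ has a rational point, and let $\alpha\co X\to A$ be the corresponding Albanese map. Let $G$ be the universal vector extension of the dual abelian variety $\hat A$, which parametrises line bundles with flat connection, and let $\cP\in\DR_X(G)$ be the normalised universal object. Since $G\to\hat A$ is an affine bundle, $\Pic(G)=\Pic(\hat A)$. We also have $\oR\Gamma(G,\cO_G)=k$ \cite{Lau2}. For $a\in A(k)$, write $\cP_a$ for the corresponding line bundle on $G$.

\begin{lemma}\label{dRlemma}
Assume that $\alpha^{-1}(a)$ is a finite set of rational points. For $E\in\DR_X(S)$ and $V\in\Perf(S)$, the map
\begin{align*}
\bigoplus_{x\in\alpha^{-1}(a)}\Hom_S(x^*E,V)&\to\Hom_{S\times G}(\oR q_*(E\boxtimes\cP),V\boxtimes\cP_a)\\
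(u_x)_x&\mapsto\sum_x(u_x\boxtimes\id)\circ\phi^x_{E\boxtimes\cP}
\end{align*}
is a bijection.
\end{lemma}
\begin{proof}
Let $\cK$ be the derived direct image of $\cP^{-1}\ten\cP_a$ along $X\times G\to X$, a complex of quasi-coherent $\mathcal{D}_X$-modules. By duality and the projection formula, the target is
\[
\mathrm{H}^{2n}(S,\oR q_*(E^{\vee}\ten\cK)\ten V).
\]
The direct image of $\cO_G$ on $\hat A$ is a union of iterated extensions of $\cO_{\hat A}$, and non-trivial line bundles in $\Pic^0(\hat A)$ have no cohomology. Hence $\cK$ is supported on $\alpha^{-1}(a)$.

By Kashiwara's equivalence, the Gysin maps therefore give an isomorphism
\[
\bigoplus_{x\in\alpha^{-1}(a)}\oL x^*(E^{\vee}\ten\cK)[-2n]\xrightarrow{\ \sim\ }\oR q_*(E^{\vee}\ten\cK).
\]
For these points $x$, we have $\oL x^*\cK=\oR\Gamma(G,\cO_G)=k$. The Gysin maps are dual to the restriction maps $\phi^x$, which gives the statement.
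\end{proof}

\begin{theorem}\label{derivedthm}
Assume that the Albanese map of $X_{\bar k}$ is finite. Then every derived section of $\DR_X$ is uniquely isomorphic to $x^*$ for a unique $x\in X(k)$.
\end{theorem}
\begin{proof}
By the uniqueness assertions and Galois descent, we may replace $k$ with any finite Galois extension, so assume that $X$ has a rational point. The complex $\omega(\cP)$ is invertible and is trivial at the origin, so is a line bundle on $G$. As in Lemma \ref{pointlemma} it is multiplicative, so equals $\cP_a$ for a unique $a\in A(k)$. Extending $k$ again, we may assume that the points of $\alpha^{-1}(a)$ are rational.

Lemma \ref{dRlemma} gives unique maps $\iota^x_E\co x^*E\to\omega(E)$ with
\[
\phi^{\omega}_{E\boxtimes\cP}=\sum_{x\in\alpha^{-1}(a)}(\iota^x_E\boxtimes\id)\circ\phi^x_{E\boxtimes\cP}.
\]
By uniqueness, each $\iota^x$ is a linear transformation. Taking $E=\cO$ and restricting to the origin of $G$ gives $\sum_x\iota^x_{\cO}=1$. In particular, $\alpha^{-1}(a)$ is non-empty.

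For $x\in\alpha^{-1}(a)$, consider any linear transformation $\eta\co x^*\ten W\to\omega\ten W'$. Since $\oR\Gamma(G,\cO_G)=k$, we have $\eta_{E\boxtimes\cP}=\eta_E\boxtimes\id$. Combining property (3) of Lemma \ref{philemma} with Lemma \ref{dRlemma} gives
\begin{equation}\label{rigid}
\eta=\iota^x\ten\eta_{\cO},\qquad\text{and}\qquad\iota^y\ten\eta_{\cO}=0\ \text{ for }y\ne x.
\end{equation}

Choose $x$ with $\iota^x_{\cO}\neq0$. Taking $\eta=\iota^x$ in \eqref{rigid} shows that $\iota^y=0$ for all $y\ne x$, so $\iota^x_{\cO}=1$. Taking $\eta_E=\iota^x_{E\ten E'}$ shows that $\iota^x$ is a tensor transformation, hence an isomorphism of derived sections.

Finally, if $\eta\co y^*\to\omega$ is any such isomorphism, then $\alpha(y)=a$, and \eqref{rigid} applied to $y$ gives $\eta=\iota^y$. Thus $y=x$ and $\eta=\iota^x$.
\end{proof}

The theorem applies to all smooth projective curves of positive genus, and more generally to all smooth projective varieties with a finite map to a product of such curves or to an abelian variety.

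\begin{example}\label{ampleex}
Let $X$ be a smooth ample divisor in a complex abelian variety $A$ of dimension at least $3$. By the Lefschetz theorem and the Riemann--Hilbert correspondence, restriction from $A$ to $X$ is an equivalence on families of vector bundles with flat connection. Every point $a\in A$ therefore defines a section of the underived de Rham functor of $X$. By Theorem \ref{derivedthm}, it extends to a derived section if and only if $a\in X$.
\end{example}

\begin{remark}
After analytification, the sections $x^*$ of the de Rham functor all become isomorphic. For curves, Theorem \ref{mainthm} shows that the Hodge filtration restores precisely what is lost. It is natural to expect the same for the derived analytic Hodge functor under the hypothesis of Theorem \ref{derivedthm}. Our argument does not give this, because in higher dimensions there can be entire components of the moduli stack on which the underlying bundle is unstable, so Lemma \ref{codimlemma} has no analogue.
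\end{remark}

\end{document}
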